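\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\title[A short proof of the valuative criterion]{A short proof of the valuative
criterion for uniform K-stability of $\mathbb{Q}$-Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\DIV}{\operatorname{div}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\DF}{\operatorname{DF}}
\newcommand{\Ding}{\operatorname{Ding}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
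\newcommand{\sX}{\mathcal{X}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sZ}{\mathcal{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Fujita's valuative criterion for uniform K-stability,
based on an elementary count of sections.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_section}

The ground field $\Bbbk$ is algebraically closed of characteristic zero. Let $X$ be a
\emph{$\Q$-Fano variety} of dimension $n$, that is, a log terminal projective variety
such that $L:=-K_X$ is ample. K-semistability and uniform K-stability of $X$
(see \cite{BHJ, Der}) are defined by inequalities for all test configurations.
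Fujita \cite{Fuj1} showed that both can be tested on prime divisors over $X$; the
semistable case was found independently by Li \cite{Li}. This criterion underlies much
of the algebraic theory of K-stability. The purpose of this article is to prove it, in
the precise form of \cite[Theorem 1.4]{Fuj1}, with as little machinery as possible.

Set $V:=(L^{\cdot n})$ and fix $r\in\Z_{>0}$ such that $rL$ is a very ample Cartier
divisor. The letter $m$ always denotes a multiple of $r$. We write $R_m:=H^0(X,mL)$ and
$N_m:=\dim R_m$.

\begin{definition}[{\cite{Fuj1}}]\label{intro_dfn1}
Let $F$ be a prime divisor over $X$, with log discrepancy $A_X(F)$.
\begin{enumerate}
\item
For $x\in\R_{\geq 0}$, let $H^0(mL-xF):=\{s\in R_m\mid \ord_Fs\geq x\}$, let
$h^0(mL-xF)$ be its dimension, and let
\[
\vol(L-xF):=\lim_{m\to\infty}\frac{h^0(mL-mxF)}{m^n/n!}
\]
be the usual volume (see \cite[Corollary 2.2.45 and Example 11.4.7]{Laz}).
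\item
Put $\tau(F):=\sup\{x\mid\vol(L-xF)>0\}\in\R_{>0}$ and
\begin{gather*}
S(F):=\frac{1}{V}\int_0^\infty\vol(L-xF)\,dx,\\
\beta(F):=V\cdot(A_X(F)-S(F)),\qquad j(F):=V\cdot(\tau(F)-S(F)).
\end{gather*}
\item
We call $F$ \emph{dreamy} if $\bigoplus_{k,l\in\Z_{\geq 0}}H^0(krL-lF)$ is a finitely
generated $\Bbbk$-algebra. This property is independent of $r$.
\end{enumerate}
\end{definition}

Our proof passes through a variant of the basis type divisors of Fujita and Odaka
\cite{FO}.

\begin{definition}\label{intro_dfn2}
Let $\delta\in[0,1)$ and $m>0$. The \emph{$(m,\delta)$-basis type divisor} of an
ordered basis $s_1,\dots,s_{N_m}$ of $R_m$ is the effective $\R$-divisor
\[
D:=\frac{1-\delta}{mN_m}\sum_{i=1}^{N_m}\DIV(s_i)+\frac{\delta}{m}\DIV(s_1)\sim_\R L.
\]
We also put
\[
\theta_m:=\frac{n!\cdot mN_m}{V\cdot(m+nr)^{n+1}}.
\]
By asymptotic Riemann--Roch, $\theta_m\to 1$ as $m\to\infty$.
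\end{definition}

Fujita's theorem is the equivalence of the first three conditions below. The fourth
is the link between them.

\begin{thm}[Main Theorem]\label{mainthm}
Let $X$ be a $\Q$-Fano variety and fix $\delta\in[0,1)$. Then the following four
conditions are equivalent.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\item\label{main1}
Every normal, ample test configuration $(\sX,\sL)/\A^1$ for $(X,-K_X)$ satisfies
$\DF(\sX,\sL)\geq\delta\cdot J^{\NA}(\sX,\sL)$.
\item\label{main2}
Every prime divisor $F$ over $X$ satisfies $\beta(F)\geq\delta\cdot j(F)$.
\item\label{main3}
Every dreamy prime divisor $F$ over $X$ satisfies $\beta(F)\geq\delta\cdot j(F)$.
\item\label{main4}
The pair $(X,\theta_mD)$ is log canonical for every $m>0$ and every
$(m,\delta)$-basis type divisor $D$.
\end{enumerate}
\end{thm}

Condition \eqref{main1} for $\delta=0$ is K-semistability, and condition \eqref{main1}
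for some $\delta\in(0,1)$ is uniform K-stability. The same proof gives the version for
log Fano pairs, including the equivalence with Ding stability
(Theorem \ref{log_mainthm}).

The starting point is the inequality
\begin{equation}\label{key_eq}
n!\cdot h^0(mL-xF)\leq(m+nr)^n\cdot\vol\Bigl(L-\frac{x}{m+nr}F\Bigr),
\end{equation}
which holds for all $m$, $x$ and $F$. To prove it, one multiplies $k$-th powers of
sections by the $k^n$ monomials in local coordinates whose exponents are less than $k$.
Integrating \eqref{key_eq}, we find that any prime divisor with negative log discrepancy
for $(X,\theta_mD)$ satisfies $\beta<\delta\cdot j$. If there is such a divisor, then a
divisor computing the log canonical threshold is a dreamy one. This gives
\eqref{main3}$\Rightarrow$\eqref{main4}. Conditions \eqref{main1} and \eqref{main2}
follow from \eqref{main4} by choosing suitable bases and letting $m\to\infty$, and
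\eqref{main1}$\Rightarrow$\eqref{main3} is the Rees construction.

\begin{remark}\label{history_rmk}
\begin{enumerate}
\item
The proof in \cite{Fuj1} follows the Ding invariant \cite{Ber} and $J^{\NA}$ through the
minimal model program of Li and Xu \cite{LX}, so as to reduce to special test
configurations. It also approximates a prime divisor by a sequence of flag ideals.
Neither step occurs here.
\item
The closest earlier argument, and the shortest that we know, is the approximation by
dreamy divisors of Blum, Liu and Zhou \cite[Theorem 4.1]{BLZ}; see \cite[\S 4]{Xu} for
its use in proving the valuative criterion. The idea of taking a divisor which computes
the log canonical threshold of a basis type divisor comes from there. That argument
rests on the uniform estimate of Blum and Jonsson \cite[Corollary 2.10]{BlJ}, whose
proof uses equidistribution on Okounkov bodies, concave transforms, a uniform bound for
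Riemann sums of concave functions, and the Brunn--Minkowski inequality. Our main
simplification is to replace all of this by \eqref{key_eq}. From the theory of Okounkov
bodies \cite{LM} we keep only the notion of leading exponent. For another bound of $h^0$
by a volume, see \cite{YZ}; for $O(1/m)$ estimates obtained with Okounkov bodies, see
\cite{JRT, Pen}.
\item
It is known that \eqref{main2}$\Rightarrow$\eqref{main1} needs no minimal model
program; see Boucksom and Jonsson \cite{BoJ} and Fujita \cite{Fuj3}. Theorem
\ref{lcK_thm} is a version of that argument. Because it starts from \eqref{main4}, we do
not need the results of \cite[\S 4]{BHJ} on restricting valuations from $X\times\A^1$
to $X$.
\item
Besides resolution of singularities and textbook facts, we use one theorem, once: the
finite generation of adjoint rings on a smooth variety (Theorem \ref{fg_thm}). It serves
to verify that a given divisor is dreamy, and it is deep. Both earlier proofs also
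depend on \cite{BCHM}, which they use to construct birational models. We run no minimal
model program and extract no divisor, and Theorem \ref{fg_thm} itself has a proof
\cite{CL} which avoids the minimal model program.
\end{enumerate}
\end{remark}

Section \ref{prelim_section} contains two standard computations on test configurations,
with proofs, and the statement of the finite generation theorem. Inequality
\eqref{key_eq} is proved in Section \ref{count_section}, and dreamy divisors are
produced in Section \ref{dreamy_section}. The proof of Theorem \ref{mainthm} is
completed in Section \ref{proof_section}. Section \ref{log_section} deals with pairs.

Our terminology for singularities is that of \cite{KM}. A statement holds for
\emph{sufficiently divisible} $m$ if it holds for all positive multiples of some
positive integer, and limits are then taken along these multiples. The first projection
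of a product is $p_1$, and a subscript $0$ on a variety over $\A^1$ or $\pr^1$ indicates
the scheme-theoretic fiber over the origin.

\section{Preliminaries}\label{prelim_section}

The material of \S\ref{tc_section} and \S\ref{filt_section} is well known; compare
\cite{Ber, BHJ, WN}.

\subsection{Test configurations}\label{tc_section}

\begin{definition}\label{tc_dfn}
A \emph{normal, ample test configuration} $(\sX,\sL)/\A^1$ for $(X,L)$ is a normal
variety $\sX$, projective over $\A^1=\Spec\Bbbk[t]$, together with a relatively ample
$\Q$-line bundle $\sL$, a $\G_m$-action on $(\sX,\sL)$ lifting the standard action on
$\A^1$, and an equivariant identification of $(\sX,\sL)$ with $(X\times\A^1,p_1^*L)$
over $\A^1\setminus\{0\}$.

Adding a trivial fiber at $\infty$ gives $(\bar{\sX},\bar{\sL})/\pr^1$. Choose a normal
projective variety $\sZ$ with birational morphisms $\Pi\colon\sZ\to X\times\pr^1$ and
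$\Theta\colon\sZ\to\bar{\sX}$ resolving the natural map
$X\times\pr^1\dashrightarrow\bar{\sX}$. The invariants of $(\sX,\sL)$ that we need are
\begin{align*}
E^{\NA}&:=\frac{(\bar{\sL}^{\cdot n+1})}{(n+1)V}, &
\lambda_{\max}&:=\frac{((\Pi^*p_1^*L)^{\cdot n}\cdot\Theta^*\bar{\sL})}{V},\\
J^{\NA}&:=\lambda_{\max}-E^{\NA}, &
\DF&:=nE^{\NA}+\frac{(\bar{\sL}^{\cdot n}\cdot K_{\bar{\sX}/\pr^1})}{V}.
\end{align*}
\end{definition}

The identification over $\pr^1\setminus\{0\}$ determines a $\Q$-divisor $G$ supported on
$\sZ_0$ with $\Theta^*\bar{\sL}=\Pi^*p_1^*L+G$. For an irreducible component $E$ of
$\sZ_0$, set
\[
b_E:=\ord_Et,\qquad a_E:=A_{X\times\pr^1}(E)-b_E,\qquad g_E:=\ord_EG.
\]
Thus $a_E$ is the log discrepancy of $E$ for the pair $(X\times\pr^1,X\times\{0\})$.
We identify the components of $\sX_0$ with their strict transforms on $\sZ$.

\begin{proposition}\label{DF_prop}
We have
\[
\DF+E^{\NA}\geq\min_{E\subset\sX_0}\frac{a_E+g_E}{b_E},
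\]
with equality if $\sX_0$ is irreducible and reduced.
\end{proposition}

\begin{proof}
Since $L=-K_X$, we have
$K_{\sZ/\pr^1}+\Theta^*\bar{\sL}\sim_\Q K_{\sZ/X\times\pr^1}+G$. Applying $\Theta_*$
gives
\[
K_{\bar{\sX}/\pr^1}+\bar{\sL}\sim_\Q\sum_{E\subset\sX_0}(a_E+g_E+b_E-1)E.
\]
Hence
\[
\DF+E^{\NA}=\frac{(\bar{\sL}^{\cdot n}\cdot(K_{\bar{\sX}/\pr^1}+\bar{\sL}))}{V}
=\sum_{E\subset\sX_0}\frac{a_E+g_E+b_E-1}{b_E}\cdot
\frac{(\bar{\sL}^{\cdot n}\cdot b_EE)}{V}.
\]
The numbers $(\bar{\sL}^{\cdot n}\cdot b_EE)/V$ are positive with sum $1$, and
$b_E\geq 1$.
\end{proof}

\subsection{Filtrations and adapted bases}\label{filt_section}

Let $w\colon R_m\setminus\{0\}\to\Z$ be a function such that $\{w\geq x\}\cup\{0\}$ is a
linear subspace for every $x$. An ordered basis $s_1,\dots,s_{N_m}$ of $R_m$ is
\emph{adapted} to $w$ if each of these subspaces is spanned by an initial segment of the
basis. Such a basis exists, and $w(s_1)$ is then the maximum of $w$.

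One example is $w=\ord_F$. Another comes from a normal, ample test configuration
$(\sX,\sL)/\A^1$. For sufficiently divisible $m$, regard $s\in R_m\setminus\{0\}$ as a
$\G_m$-invariant rational section of $m\bar{\sL}$. Its \emph{weight} $w(s)$ is the
largest integer $l$ such that $t^{-l}s$ is regular on $\sX$. For any component $E$ of
$\sZ_0$, the order of $\Theta^*(t^{-w(s)}s)$ along $E$ is
\begin{equation}\label{weight_eq}
\ord_E(p_1^*s)+mg_E-b_Ew(s)\geq 0,
\end{equation}
where $p_1^*s$ is viewed as a section of $p_1^*(mL)$ on $X\times\pr^1$.

\begin{proposition}\label{weight_prop}
For each sufficiently divisible $m$, let $s_1,\dots,s_{N_m}$ be a basis adapted to the
weight. Then
\[
\lim_{m\to\infty}\frac{1}{mN_m}\sum_iw(s_i)=E^{\NA}\quad\text{and}\quad
\frac{w(s_1)}{m}=\lambda_{\max}.
\]
\end{proposition}

\begin{proof}
The subspace $H^0(\sX,m\sL)\subset R_m[t,t^{-1}]$ is $\G_m$-stable, hence graded by the
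powers of $t$. So the sections $t^{-w(s_i)}s_i$ form a $\Bbbk[t]$-basis of it, and the
direct image of $m\bar{\sL}$ on $\pr^1$ is $\bigoplus_i\sO_{\pr^1}(w(s_i))$. By relative
Serre vanishing, $\chi(\bar{\sX},m\bar{\sL})=\sum_i(w(s_i)+1)$. Asymptotic Riemann--Roch
now gives the first formula.

Let $E_0\subset\sZ$ be the strict transform of $X\times\{0\}$. The projection formula
gives $\lambda_{\max}=g_{E_0}$. By \eqref{weight_eq}, the order of
$\Theta^*(t^{-w(s_i)}s_i)$ along $E_0$ is $mg_{E_0}-w(s_i)$. Since $m\sL$ is globally
generated, the least of these orders is zero. This is the second formula.
\end{proof}

\subsection{Adjoint rings}\label{fg_section}

\begin{thm}[{\cite[Corollary 1.1.9]{BCHM}, \cite[Theorem A]{CL}}]\label{fg_thm}
Let $Y$ be a smooth projective variety and $H$ an ample $\Q$-divisor on $Y$. Let
$\Gamma_1$, $\Gamma_2$ be $\Q$-divisors with coefficients in $[0,1)$ such that
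$\Gamma_1+\Gamma_2$ has simple normal crossing support. Let $q\in\Z_{>0}$ be such that
both divisors $D_i:=q(K_Y+H+\Gamma_i)$ are integral. Then the $\Bbbk$-algebra
$\bigoplus_{k,l\in\Z_{\geq 0}}H^0(Y,kD_1+lD_2)$ is finitely generated.
\end{thm}

The references treat the full adjoint ring of the divisors $K_Y+H+\Gamma_i$ over $\C$.
The ring above is a Veronese subring of it, hence also finitely generated. The statement
over $\Bbbk$ follows by the Lefschetz principle, as finite generation is unaffected by
extension of the ground field.

\section{Basis type divisors and volumes}\label{count_section}

From now on $\delta\in[0,1)$ is fixed. Set $S_\delta(F):=(1-\delta)S(F)+\delta\tau(F)$,
so that
\begin{equation}\label{beta_eq}
\beta(F)-\delta\cdot j(F)=V\cdot(A_X(F)-S_\delta(F)).
\end{equation}
This section compares $S_\delta(F)$ with the orders of basis type divisors.

\begin{thm}\label{count_thm}
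Let $F$ be a prime divisor over $X$.
\begin{enumerate}
\item\label{count1}
For every $m>0$ we have $\theta_m<1$, and every $(m,\delta)$-basis type divisor $D$
satisfies $\ord_F(\theta_mD)\leq S_\delta(F)$.
\item\label{count2}
For each $m>0$, let $s_1,\dots,s_{N_m}$ be a basis adapted to $\ord_F$. Then
\[
\lim_{m\to\infty}\frac{1}{mN_m}\sum_i\ord_Fs_i=S(F)\quad\text{and}\quad
\lim_{m\to\infty}\frac{\ord_Fs_1}{m}=\tau(F).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Write $m':=m+nr$.

\begin{claim}\label{count_claim}
For all $x\in\R_{\geq 0}$ and $k\in\Z_{>0}$, we have
\[
h^0(km'L-kxF)\geq k^n\cdot h^0(mL-xF).
\]
\end{claim}

\begin{proof}[Proof of Claim \ref{count_claim}]
Fix a smooth point $p\in X$. As $rL$ is very ample, there are $u_0,\dots,u_n\in R_r$
such that $u_0(p)\neq 0$ and $u_1/u_0,\dots,u_n/u_0$ are local coordinates centered at
$p$. For a nonzero $s\in R_{dr}$, let $\nu(s)\in\Z_{\geq 0}^n$ be the lexicographically
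least exponent in the Taylor series of $s/u_0^d$. Then $\nu(ss')=\nu(s)+\nu(s')$, and
sections of the same degree with distinct values of $\nu$ are linearly independent.

By Gaussian elimination, $H^0(mL-xF)$ has a basis $f_1,\dots,f_h$ on which $\nu$ takes
distinct values. For $1\leq i\leq h$ and $\alpha\in\{0,\dots,k-1\}^n$, the section
\[
f_i^k\cdot u_0^{kn-\alpha_1-\dots-\alpha_n}u_1^{\alpha_1}\cdots u_n^{\alpha_n}
\in H^0(km'L-kxF)
\]
has value $k\nu(f_i)+\alpha$. These $k^nh$ values are distinct, by uniqueness of
division by $k$ with remainder.
\end{proof}

Letting $k\to\infty$ in Claim \ref{count_claim} gives \eqref{key_eq}.

\eqref{count1} Taking $x=0$ in \eqref{key_eq}, we get $\theta_m\leq m/m'<1$. Let
$s_1,\dots,s_{N_m}$ be any basis of $R_m$. For $x=\ord_Fs_1$ the left side of
\eqref{key_eq} is positive, so
\begin{equation}\label{tau_eq}
\ord_Fs_1\leq m'\tau(F)\leq\frac{m}{\theta_m}\tau(F).
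\end{equation}
At most $h^0(mL-xF)$ of the $s_i$ have order at least $x$. Integrating over $x$ and
using \eqref{key_eq}, we obtain
\begin{equation}\label{S_eq}
\sum_i\ord_Fs_i\leq\int_0^\infty h^0(mL-xF)\,dx
\leq\frac{(m')^{n+1}}{n!}VS(F)=\frac{mN_m}{\theta_m}S(F).
\end{equation}
The bound for $\ord_F(\theta_mD)$ follows from \eqref{tau_eq} and \eqref{S_eq}.

\eqref{count2} For an adapted basis the first inequality in \eqref{S_eq} is an equality.
Thus
\[
\frac{1}{mN_m}\sum_i\ord_Fs_i=\int_0^\infty\frac{h^0(mL-mxF)}{N_m}\,dx.
\]
The integrand is at most $1$, vanishes for $x>(n+1)\tau(F)$ by \eqref{tau_eq}, and tends
to $\vol(L-xF)/V$. Dominated convergence gives the first limit. If $0\leq x<\tau(F)$,
then $H^0(mL-mxF)\neq 0$ for $m\gg 0$, that is, $\ord_Fs_1\geq mx$. Together with
\eqref{tau_eq}, this gives the second limit.
\end{proof}

\section{Log canonical thresholds and dreamy prime divisors}\label{dreamy_section}

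The next statement is known (see \cite[\S 4]{BLZ}). We deduce it from Theorem
\ref{fg_thm} on a single log resolution, in the spirit of
\cite[Corollary 1.3.2]{BCHM}.

\begin{thm}\label{dreamy_thm}
Let $B$ be an effective $\R$-Cartier $\R$-divisor on $X$ such that $L-B$ is ample and
$(X,B)$ is not log canonical. Then some dreamy prime divisor $F$ over $X$ satisfies
$A_X(F)<\ord_FB$.
\end{thm}

\begin{proof}
Let $\sigma\colon Y\to X$ be a log resolution of $(X,B)$ obtained by blowing up centers
of codimension at least two. There is then an effective exceptional divisor $P$ with
$-P$ ample over $X$. Let $\Sigma$ be the simple normal crossing divisor formed by the
exceptional divisors and the strict transform of the support of $B$. The log canonical
threshold $c$ of $B$ lies in $(0,1)$, and some component $F$ of $\Sigma$ satisfies
\[
A_X(F)=c\cdot\ord_FB<\ord_FB.
\]
We show that $F$ is dreamy.

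Take $c'<c$ close to $c$, and then $0<\varepsilon\ll 1$. The divisor $\Gamma$ supported
on $\Sigma$ and defined by
\[
K_Y+\Gamma=\sigma^*(K_X+c'B)+\varepsilon P
\]
has the following properties:
\begin{itemize}
\item
all its coefficients are less than $1$, and that of $F$ is positive;
\item
its components with negative coefficient are $\sigma$-exceptional;
\item
$H:=-(K_Y+\Gamma)$ is ample.
\end{itemize}
These properties survive a small increase of the coefficients, so we may replace
$\Gamma$ by a $\Q$-divisor on $\Sigma$ which has them. Write $\Gamma=\Gamma^+-\Gamma^-$
with $\Gamma^\pm$ effective and without common components. Then
$K_Y+H+\Gamma^+=\Gamma^-$.

Let $M$ be the pullback of a general member of $|rL|$. For sufficiently divisible $q$,
Theorem \ref{fg_thm} applies to $\Gamma_1:=\Gamma^++\frac{1}{q}M$ and
$\Gamma_2:=\Gamma^+-\frac{1}{q}F$. It shows that
\[
\bigoplus_{k,l\in\Z_{\geq 0}}H^0\bigl(Y,\,kM-lF+(k+l)q\Gamma^-\bigr)
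\]
is finitely generated. Since $X$ is normal and $\Gamma^-$ is exceptional, allowing poles
along $\Gamma^-$ adds no sections to $kM$. Since $F$ is not a component of $\Gamma^-$,
the summand of degree $(k,l)$ is therefore $H^0(krL-lF)$.
\end{proof}

\section{Test configurations and prime divisors}\label{proof_section}

Two more statements are needed for Theorem \ref{mainthm}. The second is due to Fujita
(see \cite[\S 5]{Fuj1} and \cite[\S 3]{Fuj2}); we prove it directly.

\begin{thm}\label{lcK_thm}
Assume condition \eqref{main4} of Theorem \ref{mainthm}. Let $(\sX,\sL)/\A^1$ be a
normal, ample test configuration for $(X,L)$. Then, in the notation of
\S\ref{tc_section}, every component $E$ of $\sZ_0$ satisfies
\[
\frac{a_E+g_E}{b_E}\geq E^{\NA}+\delta\cdot J^{\NA}.
\]
\end{thm}

\begin{thm}\label{rees_thm}
For every dreamy prime divisor $F$ over $X$, there is a normal, ample test configuration
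for $(X,L)$ with $\DF=\beta(F)/V$ and $J^{\NA}=j(F)/V$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{mainthm}]
\eqref{main3}$\Rightarrow$\eqref{main4}. Suppose that some $(X,\theta_mD)$ is not log
canonical. Since $\theta_m<1$, the divisor $L-\theta_mD$ is ample. Theorems
\ref{dreamy_thm} and \ref{count_thm} \eqref{count1} give a dreamy $F$ with
\[
A_X(F)<\ord_F(\theta_mD)\leq S_\delta(F).
\]
By \eqref{beta_eq}, this contradicts \eqref{main3}.

\eqref{main4}$\Rightarrow$\eqref{main2}. Let $D_m$ be the $(m,\delta)$-basis type
divisor of a basis adapted to $\ord_F$. Then $A_X(F)\geq\theta_m\ord_FD_m$, and the
right side tends to $S_\delta(F)$ by Theorem \ref{count_thm} \eqref{count2}.

The implication \eqref{main2}$\Rightarrow$\eqref{main3} is trivial. Finally,
\eqref{main4}$\Rightarrow$\eqref{main1} follows from Theorem \ref{lcK_thm} and
Proposition \ref{DF_prop}, and \eqref{main1}$\Rightarrow$\eqref{main3} follows from
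Theorem \ref{rees_thm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lcK_thm}]
For sufficiently divisible $m$, let $D$ be the $(m,\delta)$-basis type divisor of a
basis $s_1,\dots,s_{N_m}$ adapted to the weight. The pair
$(X\times\pr^1,\theta_mp_1^*D+X\times\{0\})$ is log canonical, as one sees on the
product of $\pr^1$ with a log resolution of $(X,\theta_mD)$. Hence
$\theta_m\ord_E(p_1^*D)\leq a_E$. Averaging \eqref{weight_eq} with the coefficients
which define $D$, we get
\[
b_E\Bigl(\frac{1-\delta}{mN_m}\sum_iw(s_i)+\frac{\delta}{m}w(s_1)\Bigr)
\leq\ord_E(p_1^*D)+g_E\leq\frac{a_E}{\theta_m}+g_E.
\]
Let $m\to\infty$. Then $\theta_m\to 1$, and by Proposition \ref{weight_prop} the
expression in large parentheses tends to
$(1-\delta)E^{\NA}+\delta\lambda_{\max}=E^{\NA}+\delta\cdot J^{\NA}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rees_thm}]
Realize $F$ as a smooth divisor on a resolution $Y$ of $X$, and let $E$ be the
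exceptional divisor of the blowup of $Y\times\pr^1$ along $F\times\{0\}$. Then
$\ord_Et=1$ and $A_{X\times\pr^1}(E)=A_X(F)+1$. Viewing elements of $R_m[t,t^{-1}]$ as
rational sections of $p_1^*(mL)$, we have
\[
\ord_E\Bigl(\sum_lt^lf_l\Bigr)=\min_l\,(l+\ord_Ff_l)\qquad(f_l\in R_m).
\]
Put $R:=\bigoplus_{m\geq 0}R_m$. Taking the minimum over the components of each degree
$m$ extends $\ord_E$ to a valuation of the normal domain $R[t,t^{-1}]$. Hence
\[
\sR=\bigoplus_{m\geq 0}\sR_m:=\{f\in R[t,t^{-1}]\mid\ord_Ef\geq 0\}
\]
is a normal domain, with $\sR_0=\Bbbk[t]$ and $\sR[t^{-1}]=R[t,t^{-1}]$. It is generated
by $t$ and the subalgebra $\bigoplus_{m,l\geq 0}t^{-l}H^0(mL-lF)$, so it is finitely
generated because $F$ is dreamy. Let $\sX:=\Proj\sR$ for the grading by $m$, and let
$\sL:=\frac{1}{m}\sO_{\sX}(m)$ for sufficiently divisible $m$. The grading by powers of
$t$ makes $(\sX,\sL)/\A^1$ a normal, ample test configuration for $(X,L)$.

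For sufficiently divisible $m$ we have $H^0(\sX,m\sL)=\sR_m$, so the weight on $R_m$ is
$\ord_F$. Comparing Proposition \ref{weight_prop} with Theorem \ref{count_thm}
\eqref{count2}, we get
\[
E^{\NA}=S(F),\qquad\lambda_{\max}=\tau(F),\qquad J^{\NA}=j(F)/V.
\]

The ideal $t\sR=\{f\mid\ord_Ef>0\}$ is prime, so $\sX_0$ is irreducible and reduced. The
local ring of $\sX$ at the generic point of $\sX_0$ consists of the quotients $f/f'$ of
elements of the same degree with $\ord_Ef\geq 0=\ord_Ef'$. This is the valuation ring of
$E$. Thus $\sX_0=E$ as divisors over $X\times\pr^1$, with $b_E=1$ and $a_E=A_X(F)$.
Choose $s\in R_m$ with $\ord_Fs=0$. Then $w(s)=0$ and $s\notin t\sR$, so the order in
\eqref{weight_eq} is zero, which means that $g_E=0$. Proposition \ref{DF_prop} now gives
$\DF=A_X(F)-S(F)=\beta(F)/V$.
\end{proof}

\section{Log Fano pairs}\label{log_section}

Let $(X,\Delta)$ be a projective klt pair, with $\Delta$ an effective $\Q$-divisor, such
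that $L:=-(K_X+\Delta)$ is ample. We use Definitions \ref{intro_dfn1}, \ref{intro_dfn2}
and \ref{tc_dfn} for this $L$, with $A_{(X,\Delta)}$ in place of $A_X$ and
$K_{\bar{\sX}/\pr^1}+\Delta_{\bar{\sX}}$ in place of $K_{\bar{\sX}/\pr^1}$. Here
$\Delta_{\bar{\sX}}$ is the closure of $\Delta\times(\pr^1\setminus\{0\})$. Let $\sD$ be
the $\Q$-divisor supported on $\sX_0$ with
$\sD\sim_\Q-(K_{\bar{\sX}/\pr^1}+\Delta_{\bar{\sX}})-\bar{\sL}$. The \emph{Ding
invariant} of $(\sX,\sL)$ is
\[
\Ding:=-E^{\NA}-1+\lct(\bar{\sX},\Delta_{\bar{\sX}}+\sD;\sX_0).
\]
We recover \cite[Theorem 6.5]{Fuj1}.

\begin{thm}\label{log_mainthm}
For $(X,\Delta)$ as above and $\delta\in[0,1)$, the four conditions of Theorem
\ref{mainthm} are equivalent. They hold if and only if $\Ding\geq\delta\cdot J^{\NA}$
for all normal, ample test configurations for $(X,L)$.
\end{thm}

\begin{proof}
Proposition \ref{weight_prop} and Theorem \ref{count_thm} use only the ampleness of $L$.
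In the proof of Theorem \ref{dreamy_thm}, take a log resolution of $(X,\Delta+B)$,
include the strict transform of $\Delta$ in $\Sigma$, and replace $K_X$ by $K_X+\Delta$.
Elsewhere, compute log discrepancies with the boundaries $\Delta$ on $X$ and
$\Delta\times\pr^1$ on $X\times\pr^1$. With these substitutions the proof of Theorem
\ref{mainthm} is unchanged.

For the last assertion, observe that
\[
\Theta^*(K_{\bar{\sX}}+\Delta_{\bar{\sX}}+\sD)
=\Pi^*(K_{X\times\pr^1}+\Delta\times\pr^1)-G,
\]
because the two sides are $\Q$-linearly equivalent and agree outside $\sZ_0$. So a
component $E$ of $\sZ_0$ has log discrepancy $a_E+g_E+(1-c)b_E$ for
$(\bar{\sX},\Delta_{\bar{\sX}}+\sD+c\sX_0)$. This pair is klt away from $\sX_0$.
Therefore
\[
\Ding+E^{\NA}=\inf_{\sZ}\,\min_{E\subset\sZ_0}\frac{a_E+g_E}{b_E}.
\]
By Theorem \ref{lcK_thm}, condition \eqref{main4} implies
$\Ding\geq\delta\cdot J^{\NA}$. By Proposition \ref{DF_prop} we have $\DF\geq\Ding$, so
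the latter condition implies \eqref{main1}.
\end{proof}

\end{document}
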